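\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=red,linkcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\nocd}{\mathsf{No}\text{-}\mathsf{CD}}
\newcommand{\sendercd}{\mathsf{Sender}\text{-}\mathsf{CD}}
\newcommand{\idle}{\mathsf{idle}}
\newcommand{\listen}{\mathsf{listen}}
\newcommand{\transmit}{\mathsf{transmit}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of the Energy Lower Bound\\ for Las Vegas Leader Election}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unknown number $n \geq 2$ of anonymous devices share a channel and must elect a leader, paying one unit of energy for each round in which they transmit or listen. Chang and Jiang (2022) proved that, without collision detection, an algorithm whose expected time is finite for even one network size needs $\Omega(\log\log n)$ expected energy for infinitely many $n$.

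\begin{description}
\item[A short proof of the lower bound:] We prove this theorem from first principles in about a page, by studying the random schedule of a single device. The tools are Markov's inequality, the union bound, and a geometric series. No identifiers, derandomization, hitting sets, or concentration bounds are needed.

\item[Two side results:] The same estimates give the lower bound for all $n$ outside a set of logarithmic density zero. Independently, we give a simple algorithm that attains Chang and Jiang's upper bound for channels with sender collision detection.
\end{description}
\end{abstract}

\section{Introduction}

\emph{Leader election} asks a collection of identical devices to single out one of themselves. When the devices run on batteries, the number of rounds for which their radios are on can matter more than the length of the protocol. Chang and Jiang~\cite{CJ22} discovered that this cost rises sharply once the protocol is required to have a finite expected running time. The purpose of this paper is to give a direct proof of their theorem.

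\subsection{The Multiple-access Channel Model}

We use the randomized model of~\cite{CJ22}. There are $n \geq 2$ devices. They start together, run the same program with independent private random bits, and do not know $n$. In each synchronous round, each device takes one of the actions $\transmit$, $\listen$, and $\idle$. Two kinds of channel feedback are relevant here.

\begin{description}
\item[$\nocd$.] If exactly one device transmits, the listeners hear its message. Otherwise they hear silence. Devices that do not listen learn nothing.
\item[$\sendercd$.] As above, except that transmitters also hear what a listener would hear.
\end{description}

An election is complete when exactly one device regards itself as the leader and, in a final round, transmits while all the others listen.

\paragraph{Complexity measures.}
The \emph{time} of an execution is the round in which the election is completed, or $\infty$ if there is no such round. The \emph{energy} spent by a device is its number of non-idle rounds, and the energy of an execution is the maximum over the devices. For a given algorithm, $T(n)$ and $E(n)$ are the expected time and energy on $n$ devices. We write $\log$ for the base-two logarithm and $[t]$ for $\{1,\ldots,t\}$.

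\subsection{Prior Work}

In $\nocd$, Lavault, Marckert, and Ravelomanana~\cite{LMR07} achieved $T(n)=O(\log n)$ and $E(n)=O(\log\log n)$. The time bound is optimal, by results of Kushilevitz and Mansour~\cite{KM98} and of Newport~\cite{New14}. Much less energy suffices for \emph{Monte Carlo} algorithms, which may run forever with probability $1/\mathrm{poly}(n)$: Chang, Kopelowitz, Pettie, Wang, and Zhan~\cite{CKPWZ17} showed that their energy complexity, under a polynomial time bound, is $\Theta(\log^\ast n)$.

The main theorem of Chang and Jiang~\cite{CJ22} is that \emph{Las Vegas} algorithms with finite expected time cannot improve on the energy of~\cite{LMR07}. The only earlier proof we are aware of is theirs~\cite[Section~2 and Appendix~A]{CJ22}. It has seven lemmas, in two chains. The first chain extends a deterministic lower bound of Chang, Duan, and Jiang~\cite{CDJ21} to average energy, and transfers it to randomized algorithms by a union bound over subsets of an identifier space. The second chain, following~\cite{New14}, obtains a time lower bound from Yao's principle and a random set family that is hard to hit. The construction of that family uses a Chernoff bound and an estimate of Alon, Ghaffari, Haeupler, and Khabbazian~\cite{AGHK14}. A further Chernoff bound over groups of devices then bounds the expected energy per device.

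\subsection{New Results}

\paragraph{A short proof of the lower bound.}
Our main contribution is a self-contained proof of the following theorem. It is the main theorem of~\cite{CJ22}, with explicit constants.

\begin{restatable}[Energy lower bound of Chang and Jiang]{theorem}{thmmain}\label{thm:main}
Consider a randomized leader election algorithm in $\nocd$ such that $T(n^\ast)<\infty$ for some integer $n^\ast \geq 2$. Then, for infinitely many $n$,
\[
E(n) \;\geq\; \frac{\log\log n-\log\bigl(9\,T(n^\ast)\bigr)}{2n^\ast}-1 \;=\; \Omega(\log\log n).
\]
The same bound holds for the expected energy of each individual device.
\end{restatable}

\paragraph{Almost all network sizes.}
With different parameters, the proof shows that high energy is typical, both among network sizes and among devices.

\begin{restatable}[Almost all sizes are costly]{theorem}{thmdensity}\label{thm:density}
Under the hypothesis of Theorem~\ref{thm:main}, fix $0<\delta<1$. Call $n\geq 2$ \emph{costly} if, with probability at least $1-\delta$, at least $(1-\delta)n$ of the $n$ devices each spend more than $\frac{1-\delta}{n^\ast}\log\log n$ energy. Then, as $M\to\infty$,
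\[
\sum_{\substack{2\leq n\leq M\\ n\text{ not costly}}}\frac1n \;=\; o(\log M).
\]
\end{restatable}

In the body of their paper, Chang and Jiang prove that for infinitely many $n$ the \emph{average} energy per device is $\Omega(\log\log n)$ with probability at least $1/2$. This follows from the case $\delta=1/2$.

\paragraph{A simple algorithm with sender collision detection.}
As a side result, we also shorten the proof of their upper bound for $\sendercd$. Like the original, our algorithm calls the deterministic algorithm of~\cite{CKPWZ17}. The lower bounds above do not depend on this part.

\begin{restatable}[Upper bound of Chang and Jiang]{theorem}{thmsender}\label{thm:sender}
For each $0<\epsilon<1$, some Las Vegas leader election algorithm in $\sendercd$ has $T(n)=O(\log^{1+\epsilon} n)$ and $E(n)=O(\epsilon^{-1}\log\log\log n)$.
\end{restatable}

\subsection{Technical Overview}

\paragraph{The lower bound.}
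We keep the plan of~\cite{CJ22}: a device that hears only silence spends $\Omega(\log t)$ energy in $t$ rounds, and some network of size $2^{\Theta(t)}$ is likely to stay silent that long. Each of their two chains of lemmas is replaced by one short computation.

For the first step, label each of the $t$ rounds $\transmit$ or $\listen$, and let $q$ be the probability that a device obeys the labels whenever it is not idle. With probability $q^{n^\ast}$, all of $n^\ast$ devices obey them, and then nobody hears anybody. So $T(n^\ast)\geq t q^{n^\ast}$ for every labeling. On the other hand, a device that is active in $k$ rounds obeys a random labeling with probability $2^{-k}$.

This count of labelings goes back to Hansel~\cite{Han64} and to Katona and Szemer\'edi~\cite{KS67}, and it underlies the deterministic lower bounds in~\cite{CKPWZ17} and~\cite[Lemma~2.1]{CJ22}. Our observation is that independence lets it act directly on the distribution of one device, so that there is no need to pass through deterministic algorithms.

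For the second step, we average over network sizes. This idea is also classical~\cite{ABLP91,KM98}, and Lemma~\ref{lem:sizes} is a variant of the argument of Kushilevitz and Mansour, who average over powers of two. We give each size $n$ the weight $1/n$, which turns the probability $np(1-p)^{n-1}$ of a lone transmitter into a term of a geometric series.

\paragraph{The algorithm.}
As in~\cite{CDJ21,CJ22}, devices that transmit alone use the round number as an identifier in a deterministic election. The rapidly growing deadlines also come from~\cite{CJ22}. Our change is a single distribution on rounds that works for all $n$ at once, in place of separate subroutines for small and large size estimates. We analyze it through the gap between the two largest of $n$ exponential variables, a tool familiar from the work of Miller, Peng, and Xu~\cite{MPX13}.

\subsection{Organization}

Section~\ref{sec:lower} is the complete proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:density} and~\ref{thm:sender} are proved in Sections~\ref{sec:density} and~\ref{sec:sender}.

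\section{The Energy Lower Bound for Las Vegas Algorithms}\label{sec:lower}

Fix an algorithm as in Theorem~\ref{thm:main} and an integer $t\geq 1$. Write $m=n^\ast$ and $\tau=T(n^\ast)$.

\paragraph{Schedules.}
The \emph{schedule} of a device is the sequence $a\in\{\transmit,\listen,\idle\}^t$ of actions it would take in the first $t$ rounds if it heard silence whenever it listened. The schedule depends only on the device's own random bits. Hence the schedules of different devices are independent, with a common distribution that does not depend on $n$. Let $|a|$ be the number of non-idle entries of $a$. We use the following property of the channel.
\begin{itemize}
\item[$(\ast)$] If the schedules have no round with exactly one transmitter and at least one listener, then every device follows its schedule, and the election takes more than $t$ rounds.
\end{itemize}
Indeed, by induction on the round, all devices act as scheduled and all listeners hear silence. In particular, none of these rounds is the final one, in which the leader is heard.

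\paragraph{Schedules are expensive.}
The first lemma comes from running the algorithm on $m$ devices.

\begin{lemma}[Energy of a schedule]\label{lem:energy}
For every real $k$, we have $\Pr[\,|a|\leq k\,]\leq 2^k(\tau/t)^{1/m}$.
\end{lemma}
\begin{proof}
Say that $a$ \emph{obeys} $b\in\{\transmit,\listen\}^t$ if $a_i\in\{b_i,\idle\}$ for all $i\in[t]$. Fix $b$. If the schedules of all $m$ devices obey $b$, then no round has both a transmitter and a listener, so by $(\ast)$ the election takes more than $t$ rounds. Thus $\tau\geq t\cdot\Pr[a\text{ obeys }b]^m$ for every fixed $b$. Now choose $b$ uniformly at random, independently of $a$. Then
\[
(\tau/t)^{1/m}\;\geq\;\Pr[a\text{ obeys }b]\;=\;\E\bigl[2^{-|a|}\bigr]\;\geq\;2^{-k}\Pr[\,|a|\leq k\,].\qedhere
\]
\end{proof}

\paragraph{Most networks stay silent.}
Let $s_n$ be the probability that $n$ independent schedules have exactly one transmitter in some round $i\in[t]$.

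\begin{lemma}[Averaging over network sizes]\label{lem:sizes}
We have $\sum_{n\geq 2}s_n/n\leq t$.
\end{lemma}
\begin{proof}
Let $p_i=\Pr[a_i=\transmit]$. A union bound over the rounds gives $s_n\leq\sum_{i=1}^t np_i(1-p_i)^{n-1}$. Divide by $n$ and sum, using $\sum_{n\geq2}p(1-p)^{n-1}\leq 1$ for $0\leq p\leq 1$.
\end{proof}

We can now prove the main theorem.

\thmmain*

\begin{proof}
Let $v$ be any one of $n$ devices. By $(\ast)$, $v$ follows its schedule except with probability at most $s_n$. So Lemma~\ref{lem:energy} gives, for all $n\geq 2$ and all real $k$,
\begin{equation}\label{eq:tail}
\Pr[v\text{ spends at most }k\text{ energy}]\;\leq\; s_n+2^k(\tau/t)^{1/m}.
\end{equation}
The range $2^t<n\leq 2^{9t}$ consists of $8t$ dyadic intervals, so the sum of $1/n$ over it is at least $4t$. By Lemma~\ref{lem:sizes}, some $n$ in this range has $s_n\leq 1/4$. For this $n$ and $k=\frac1m\log(t/\tau)-2$, the right side of~\eqref{eq:tail} is at most $1/2$. Since $t\geq\frac19\log n$, the expected energy of $v$, and hence $E(n)$, is at least
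\[
\frac k2\;\geq\;\frac{\log\log n-\log(9\tau)}{2m}-1.
\]
As $t$ was arbitrary and $n>2^t$, there are infinitely many such $n$.
\end{proof}

\section{The Lower Bound for Almost All Network Sizes}\label{sec:density}

Instead of selecting one $n$ with small $s_n$, we can sum~\eqref{eq:tail} over many sizes.

\thmdensity*

\begin{proof}
For $M\geq4$, take $t=\lceil(\log M)^{1-\delta/2}\rceil$ and $k=\frac{1-\delta}{m}\log\log M$ in Section~\ref{sec:lower}. Then
\[
\eta\;:=\;2^k(\tau/t)^{1/m}\;\leq\;\tau^{1/m}(\log M)^{-\delta/(2m)}\;=\;o(1).
\]
Suppose that $n\leq M$ is not costly. With probability greater than $\delta$, more than $\delta n$ devices spend at most $k$ energy, so the expected number of such devices exceeds $\delta^2n$. By~\eqref{eq:tail}, $\delta^2\leq s_n+\eta$. Dividing by $n$, summing, and applying Lemma~\ref{lem:sizes}, we get
\[
\delta^2\sum_{\substack{2\leq n\leq M\\ n\text{ not costly}}}\frac1n\;\leq\; t+\eta\ln M\;=\;o(\log M).\qedhere
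\]
\end{proof}

\section{A Simple Algorithm with Sender Collision Detection}\label{sec:sender}

This section proves Theorem~\ref{thm:sender}. It uses two published facts.

\begin{description}
\item[Deterministic election:] For each known $N\geq4$, there is a deterministic $\sendercd$ algorithm that elects a leader among any nonempty set of devices with distinct identifiers in $[N]$, in $O(N)$ rounds and with $O(\log\log N)$ energy. The size of the set need not be known~\cite{CKPWZ17}; see also~\cite[Table~1]{CDJ21}.
\item[Exponential gaps:] Let $X_{(1)}\geq\cdots\geq X_{(n)}$ be the sorted values of $n$ independent exponential variables of mean one, and put $X_{(n+1)}=0$. The gaps $X_{(i)}-X_{(i+1)}$, for $i\in[n]$, are independent and exponential with means $1/i$~\cite{Ren53}. In particular, $\E[X_{(1)}]=H$, where $H=\sum_{i=1}^n 1/i$.
\end{description}

\subsection{One Trial}

A \emph{trial} with an integer parameter $d\geq4$ has three steps.
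\begin{enumerate}
\item The first step has $d$ rounds. Each device draws a fresh exponential variable $X$ of mean one and, if $X\leq d$, transmits in round $\lceil\sqrt{dX}\,\rceil$. A device that hears its own message becomes a \emph{candidate}, with this round number as its identifier.
\item The candidates run the deterministic election with $N=d$, in a block of $O(d)$ rounds of fixed length. The other devices are idle.
\item In one more round, the winner, if any, transmits and all others listen. Everyone halts if a message is heard.
\end{enumerate}
A trial takes $O(d)$ rounds. If there is a candidate, it completes the election with $O(\log\log d)$ energy. Otherwise it \emph{fails}, and costs each device at most two units of energy.

\begin{lemma}[Failure probability of a trial]\label{lem:trial}
A trial fails with probability at most $4\sqrt{H/d}$.
\end{lemma}
\begin{proof}
We may assume $d\geq H$. Let $Y=X_{(2)}$ and $Z=X_{(1)}-X_{(2)}$. The values $x$ with $\lceil\sqrt{dx}\,\rceil=r$ form an interval of length $(2r-1)/d$, so the interval containing $Y$ has length at most $\ell=2\sqrt{Y/d}+1/d$. Therefore the device with the largest value is a candidate unless $X_{(1)}>d$ or $Z\leq\ell$. The variable $Z$ is exponential of mean one and independent of $Y$, so $\Pr[Z\leq\ell]\leq\E[\ell]$. Since $\E[Y]\leq\E[X_{(1)}]=H$, the inequalities of Markov and Jensen bound the failure probability by
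\[
H/d+2\sqrt{H/d}+1/d\;\leq\;4\sqrt{H/d}.\qedhere
\]
\end{proof}

\subsection{Repeating the Trials}

Let $d_1=4$ and $d_{i+1}=2\lceil d_i^{1+\epsilon}\rceil$, so that $2d_i^{1+\epsilon}\leq d_{i+1}\leq4d_i^{1+\epsilon}$. Iteration $i$ consists of six trials with parameter $d_i$. The algorithm runs iterations $1,2,\ldots$ until a trial completes the election.

\thmsender*

\begin{proof}
Let $L=16H=\Theta(\log n)$, and let $j\geq2$ be the first index with $d_j\geq L$. For $i\geq j$ we have $L/d_i\leq2^{j-i}$, and by Lemma~\ref{lem:trial} iteration $i+1$ is reached with probability at most $(L/d_i)^3$.

The first $j$ iterations take $O(d_j)=O(L^{1+\epsilon})$ rounds. Up to a constant factor, the later ones contribute at most
\[
\sum_{i\geq j}d_i^{1+\epsilon}(L/d_i)^3\;=\;L^{1+\epsilon}\sum_{i\geq j}(L/d_i)^{2-\epsilon}\;\leq\;2L^{1+\epsilon}
\]
to the expected time. Hence $T(n)=O(\log^{1+\epsilon}n)$.

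From $4d_{i+1}\leq(4d_i)^2$ we get $\log\log d_i=O(i)$, so an execution that ends in iteration $i$ has energy $O(i)$. The expected number of iterations is at most $j+\sum_{i\geq j}8^{j-i}\leq j+2$. Finally, $(1+\epsilon)^{j-1}\leq\log d_{j-1}<\log L$ gives $j\leq1+\epsilon^{-1}\log\log L$. Hence $E(n)=O(\epsilon^{-1}\log\log\log n)$.
\end{proof}

\end{document}
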